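\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\hp}{\mathsf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde S}

\begin{document}
\title[Sharp Lipschitz-type estimate for the frog model]{Sharp Lipschitz-type
estimate and low-density limit for the Bernoulli frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

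\begin{abstract}
In the Bernoulli frog model on $\Z^d$, $d\ge2$, each site holds a sleeping
particle with probability $r$. A particle that is woken performs a simple
random walk and wakes those it meets. The inverse speed of the resulting growth
is the time constant $\mu_r$. Can, Kubota and Nakajima showed that $\mu_r$ is
bi-Lipschitz in $r\in[r_0,1]$, with constants depending on $r_0>0$. We
determine the order of $\mu_p-\mu_q$ for all $0<p<q\le1$, with constants
depending only on $d$. In particular, $\log\mu_r$ is a bi-Lipschitz function of
$\log r$ on the whole parameter range. We also find the exact leading term of
$\mu_r$ as $r\searrow0$ and prove that the rescaled asymptotic shape tends to a
Euclidean ball, which answers a question of Fukushima and Kubota.
\end{abstract}
\maketitle

\section{Introduction}
The frog model is a growth process on $\Z^d$, $d\ge2$, in which moving particles
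wake resting ones. One particle starts a simple random walk at the origin. Every
other site holds a sleeping particle with probability $r$, and this particle
starts its own walk when the site is first visited. The visited set grows
linearly in time, at a rate encoded by the time constant. The subject of this
paper is the response of the time constant to a change of $r$. We find the size
of this response up to factors depending only on the dimension, however small
the density and the change may be.

\subsection{The model}
Let $0<r\le1$. Under $\bP_r$ we have $\omega(0)=1$, the variables $\omega(x)$,
$x\ne0$, are Bernoulli with parameter $r$, each $S^x$ is a simple random walk
started at $x\in\Z^d$, and all these objects are independent. If $\omega(x)=1$,
there is a \emph{frog} at $x$ with trajectory $S^x$. Put
$\tau(x,w):=\inf\{j\ge0:S^x_j=w\}$ if $\omega(x)=1$, and $\tau(x,w):=\infty$
otherwise. A \emph{chain} is a finite sequence of distinct sites. The
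\emph{first passage time} is
\[
 T(x,w):=\inf\Bigl\{\sum_{i=0}^{k-1}\tau(x_i,x_{i+1}):
 (x_i)_{i=0}^k\text{ is a chain from $x$ to $w$}\Bigr\},
\]
with $T(x,x)=0$. It obeys the triangle inequality, and $T(0,w)$ is the time of
the first visit to $w$.

Write $\|\cdot\|$ for the $\ell^1$-norm and $|\cdot|$ for the Euclidean norm. By
the shape theorem of Alves, Machado, Popov and Ravishankar \cite{AMPR}, there is
a norm $\mu_r\ge\|\cdot\|$ on $\R^d$, the \emph{time constant}, such that
$T(0,x)/\mu_r(x)\to1$ almost surely as $\|x\|\to\infty$. Its unit ball
$\cB_r:=\{x\in\R^d:\mu_r(x)\le1\}$ is the \emph{asymptotic shape}. The usual
coupling shows that $\mu_r$ is nonincreasing in $r$.

\subsection{Main results}
Can, Kubota and Nakajima \cite[Theorem~1.1]{CKN} proved that for each
$r_0\in(0,1)$ there are $c(d,r_0),C(d,r_0)\in(0,\infty)$ such that
\begin{equation}\label{eq:CKN}
 c(d,r_0)(q-p)\le\frac{\mu_p(x)-\mu_q(x)}{\|x\|}\le C(d,r_0)(q-p),
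 \qquad r_0\le p<q\le1,\ x\ne0.
\end{equation}
Our main theorem removes the cutoff $r_0$. For $d\ge3$, let $\kappa_d$ be the
probability that simple random walk never returns to its starting point. Define
\[
 L_r:=\sqrt{\frac{\log(e/r)}{\pi r}}\quad(d=2),\qquad
 L_r:=\frac1{\sqrt{\kappa_dr}}\quad(d\ge3).
\]

\begin{thm}\label{thm:main}
There are constants $A_1,A_2,a_1,a_2\in(0,\infty)$, depending only on $d$, such
that for all $0<p<q\le1$ and $x\in\R^d\setminus\{0\}$,
\begin{equation}\label{eq:main}
 A_1(L_p-L_q)\le\frac{\mu_p(x)-\mu_q(x)}{\|x\|}\le A_2(L_p-L_q)
\end{equation}
and
\begin{equation}\label{eq:ratio}
 (q/p)^{a_1}\le\frac{\mu_p(x)}{\mu_q(x)}\le(q/p)^{a_2}.
\end{equation}
\end{thm}

Thus the best upper constant in \eqref{eq:CKN} has order $r_0^{-3/2}$ for
$d\ge3$ and $r_0^{-3/2}\sqrt{\log(e/r_0)}$ for $d=2$, while the lower constant
can be chosen independently of $r_0$. At low density we also obtain the exact
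leading term.

\begin{thm}\label{thm:limit}
Uniformly in $x\in\R^d\setminus\{0\}$,
\[
 \lim_{r\searrow0}\frac{\mu_r(x)}{L_r|x|}=\sqrt{\frac d2}.
\]
\end{thm}

Both theorems pass to the shapes. Let $d_{\mathcal H}$ be the Hausdorff distance.

\begin{cor}\label{cor:shape}
There are $A_1',A_2'\in(0,\infty)$, depending only on $d$, such that
\[
 A_1'(L_q^{-1}-L_p^{-1})\le d_{\mathcal H}(\cB_p,\cB_q)
 \le A_2'(L_q^{-1}-L_p^{-1}),\qquad0<p<q\le1.
\]
As $r\searrow0$, the set $L_r\cB_r$ converges in $d_{\mathcal H}$ to the centered
Euclidean ball of radius $\sqrt{2/d}$.
\end{cor}

We now compare these statements with earlier work. The shape theorem was first
proved for $r=1$ in \cite{AMP}. Kubota \cite{Kub20} showed that the time
constant is continuous in the law of the initial configuration, and
\eqref{eq:CKN} made this quantitative. Lipschitz bounds for percolation time
constants are in \cite{CD,CNN}. The closest later work is that of Fukushima and
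Kubota \cite{FK}, who proved that $\mu_r(x)/(L_r\|x\|)$ stays between two
positive constants for small $r$. This determines the order of $\mu_p-\mu_q$
when $q/p$ is large, but not when it is close to one. They also suggested a
description by branching Brownian motion and asked whether the rescaled shape
converges to a Euclidean ball \cite[Section~1.4]{FK}. Theorem~\ref{thm:limit}
answers this question and sharpens their bounds, which we do not use.

Several ingredients have precedents. From \cite{CKN} we take the reduction to a
sum of influences by Russo's formula, a tail estimate, and \eqref{eq:CKN} itself
for densities above a constant $r_*(d)$. Speeding up a piece of an optimal route
by resampling is the idea behind the lower bound of \cite{CKN}, and goes back to
van den Berg and Kesten \cite{BK}. Union bounds over chains of frogs appear in
\cite{BDDHJ,FK}, explorations of frogs generation by generation in
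\cite{AMP,FK,CKN2}, and the comparison with oriented percolation is standard
\cite{Dur}.

The main new step is the upper bound on influences. In \cite{CKN}, a deleted
frog is bypassed by a route to its successor on the optimal chain. At low
density, reaching one prescribed frog is too slow for a sharp bound. Instead we
compare the deleted frog with many nearby competitors. Either the frog that woke
it has many descendants, and then one given walk is unlikely to beat them all,
or the neighborhood is already well visited, and then the successor is unlikely
to stay asleep.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects random walk estimates and first moment bounds
for optimal chains. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}
and Corollary~\ref{cor:shape} from Theorem~\ref{thm:limit} and two propositions
on influences. These propositions are proved in Section~\ref{sec:influence}.
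Section~\ref{sec:limit} proves Theorem~\ref{thm:limit} and relies only on
Section~\ref{sec:prelim}.

Constants $c,C\in(0,\infty)$ depend only on $d$ and may vary between
occurrences, and $\asymp$ means equality up to such constants. We write $B(x,R)$
for the Euclidean ball in $\Z^d$ and $|A|$ for the cardinality of a set.
Noninteger numbers of steps are rounded down. The basic time unit is
\[
 h:=\lceil L_r^2\rceil.
\]
We let $r_*=r_*(d)\le1/4$ be a sufficiently small constant, and usually drop the
subscript from $\bP_r$ and its expectation $\bE_r$.

\section{Preliminaries}\label{sec:prelim}
Let $S$ be a simple random walk from $0$, with hitting times $H_x$ and range
$R_n:=\{S_0,\dots,S_n\}$. The range of $S^z$ is $R^z_n$. Put
\[
 \hk_n(x):=P(S_n=x),\quad\bar\hk_n:=\hk_n+\hk_{n+1},\quad
 \hp_n(x):=P(H_x\le n),\quad G_n:=\sum_{j\le n}\hk_j.
\]
Let $\phi(n):=\log(en)$ if $d=2$ and $\phi(n):=1$ if $d\ge3$. We use the Gaussian
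bounds (see \cite{Bar})
\begin{gather}
 \hk_n(x)\le Cn^{-d/2}e^{-c|x|^2/n},\qquad
 \bar\hk_n(x)\ge cn^{-d/2}e^{-C|x|^2/n}\ \text{ if }\|x\|\le n,
 \label{eq:gauss}\\
 P\Bigl(\max_{j\le n}|S_j|\ge a\Bigr)\le Ce^{-ca^2/n}.\label{eq:max}
\end{gather}
Since $G_n(0)\asymp\phi(n)$ and $G_n(x)\le\hp_n(x)G_n(0)\le G_{2n}(x)$, they give
\begin{equation}\label{eq:hit}
\begin{aligned}
 \hp_n(x)&\le Cn^{1-d/2}\phi(n)^{-1}e^{-c|x|^2/n}&&\text{if }|x|^2\ge n,\\
 \hp_n(x)&\ge cn^{1-d/2}\phi(n)^{-1}e^{-C|x|^2/n}&&\text{if }\|x\|\le n/2,
\end{aligned}
\end{equation}
as well as the first of the bounds
\begin{equation}\label{eq:range}
 E|R_n|\le Cn/\phi(n),\qquad E|R_n|^k\le k!\,(E|R_n|)^k.
\end{equation}
The second follows by ordering the hitting times of $k$ sites and using the
Markov property. The definition of $h$ gives $rh\asymp\phi(h)$, so
\begin{equation}\label{eq:scale}
 \frac{rn}{\phi(n)}\le\frac{Cn}h\ \text{ if }n\ge\sqrt h,\qquad
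 \frac{rn}{\phi(n)}\ge\frac{c\,n/h}{\log(en/h)}\ \text{ if }n\ge h.
\end{equation}
Dvoretzky and Erd\H os \cite{DE} proved that $|R_n|/E|R_n|\to1$ in probability,
and that $P(S_1,\dots,S_n\ne0)$ and $E|R_n|/n$ are both asymptotic to $\kappa_d$
for $d\ge3$ and to $\pi/\log n$ for $d=2$. Hence, for each $t\ge0$,
\begin{equation}\label{eq:LLN}
 r|R_{th}|\to t\quad\text{in probability as }r\searrow0.
\end{equation}

\begin{lem}\label{lem:kernel}
For $r\le r_*$, $u\ge h$ and $x\in\Z^d$,
\[
 rP\bigl(H_x\le u,\ |R_{H_x}|>1/(4r)\bigr)\le C(u/h)h^{-d/2}.
\]
\end{lem}
\begin{proof}
For $d\ge3$ the event forces $H_x\ge ch$, so its probability is at most
$\sum_{j\ge ch}\hk_j(x)\le Ch^{1-d/2}$. For $d=2$, Markov's inequality bounds it
by
\[
 4r\sum_w\hp_u(w)\hp_u(x-w)\le\frac{4r}{G_u(0)^2}\sum_{i,j\le2u}\hk_{i+j}(x)
 \le\frac{Cru}{\phi(h)^2}.
\]
In both cases we conclude by $rh\asymp\phi(h)$.
\end{proof}

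A superscript $(z)$ indicates that the frog at $z$, if any, is deleted. The next
estimate is \cite[Lemma~2.1]{CKN}, which rests on \cite[Proposition~2.4]{Kub19}.
Its constants affect only error terms.

\begin{lem}\label{lem:tail}
For each $r_0\in(0,1)$ there are $C_0\ge1$ and $\alpha>0$, depending on $d$ and
$r_0$, such that $\bP_r(T^{(z)}(0,w)\ge t)\le C_0e^{-t^\alpha}$ whenever
$r\ge r_0$, $z\ne0$ and $t\ge C_0\|w\|$.
\end{lem}

By uniform integrability, it follows that $\bE_rT(0,nx)/n\to\mu_r(x)$ for
$x\in\Z^d$.

Fix a target $y\ne0$ and abbreviate $T:=T(0,y)$ and $f(x):=T(0,x)$. Enumerate all
chains from $0$ to $y$, and let $(x_i)_{i=0}^k$ be the first one attaining $T$.
Write $\gamma:=\{x_0,\dots,x_{k-1}\}$ for its set of frogs. For $z\in\gamma$, let
$\bar z$ be the next site of the chain and $t_z:=\tau(z,\bar z)$. Any event
involving $\bar z$ or $t_z$ includes the requirement $z\in\gamma$. Deleting a
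frog outside $\gamma$ does not change the selected chain.

\begin{lem}\label{lem:chain}
Let $W(S,x)$ be a real function of a trajectory and a site, and suppose that
$\psi:=r\sum_{x\ne0}E[e^{W(S,x)};H_x<\infty]<1$. Then
\[
 \bE\sum_{z\in\gamma}W(S^z-z,\bar z-z)\le-\log\bigl(r(1-\psi)\bigr).
\]
\end{lem}
\begin{proof}
Bound the exponential of the sum by the corresponding product, summed over all
chains from $0$ to $y$ of finite duration. The frogs of a chain are distinct and
hence independent. So chains with $k$ steps contribute at most
$r^{k-1}(\psi/r)^k$ in expectation. Sum over $k$ and apply Jensen's inequality.
\end{proof}

\begin{lem}\label{lem:count}
Let $r\le r_*$, $\|y\|\ge h/r$ and $\cN:=\bE T/h$. For all $u\ge h$,
\[
 \bE|\gamma|\le C\cN,\qquad r\bE\sum_{z\in\gamma}|R^z_{t_z}|\le C\cN,\qquad
 r\bE\sum_{z\in\gamma}|R^z_u|\le C\frac uh\cN.
\]
\end{lem}
\begin{proof}
Let $X_i:=|\{S_j:ih\le j\le(i+1)h\}|$. These variables are i.i.d., and
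\eqref{eq:range} gives $c_1=c_1(d)>0$ with $Ee^{c_1rX_0}\le2$. Put
$\zeta(S):=\sup_{m\ge0}\sum_{i<m}(c_1rX_i-1)\ge0$. Then
\[
 Ee^\zeta\le\sum_{m\ge0}(2/e)^m<4,\qquad c_1r|R_n|\le\zeta+1+n/h\quad(n\ge1).
\]
It therefore suffices to show $\bE\sum_{z\in\gamma}(\zeta(S^z-z)+1)\le C\cN$.

Let $1\le\lambda\le\sqrt h$. Cutting time into blocks of length
$m=\lceil h/\lambda\rceil$, we get from \eqref{eq:range} and \eqref{eq:scale}
\[
 \Bigl\|r\sum_xe^{-\lambda H_x/h}\Bigr\|_{L^2}
 \le r\sum_{i\ge0}e^{-i}\bigl(E|R_m|^2\bigr)^{1/2}\le C/\lambda.
\]
By Cauchy--Schwarz, $W:=(\zeta+1)/2-\lambda H_x/h$ has $\psi\le1/2$ if $\lambda$
is a large constant. Lemma~\ref{lem:chain} bounds the required expectation by
$2\lambda\cN+2\log(2/r)$. This is at most $C\cN$, because
$\cN\ge\|y\|/h\ge1/r$.
\end{proof}

\section{Proof of the main result}\label{sec:main}
For $z\ne0$, define the influence of $z$ and the total influence by
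\[
 \Delta_z:=T^{(z)}-T\ge0,\qquad I_r(y):=\sum_{z\ne0}\bE_r\Delta_z.
\]
If $\Delta_z>0$, then $z\in\gamma$, and so $\|z\|\le T\le T^{(z)}$. The following
version of Russo's formula is obtained as in \cite[Section~3]{CKN}.

\begin{lem}\label{lem:russo}
For $0<p<q<1$ and $x\in\Z^d\setminus\{0\}$,
\[
 \mu_p(x)-\mu_q(x)=\lim_{n\to\infty}\frac1n\int_p^qI_r(nx)\,\frac{dr}r.
\]
\end{lem}
\begin{proof}
Let $y=nx$ and $M=\|y\|^2$. The variable $T\wedge M$ depends on finitely many
sites, so
\[
 -r\frac d{dr}\bE_r[T\wedge M]=\sum_{z\ne0}\bE_r[T^{(z)}\wedge M-T\wedge M].
\]
The right side differs from $I_r(y)$ by at most
$\sum_{z\ne0}\bE_r[T^{(z)};T^{(z)}\ge M\vee\|z\|]$. By Lemma~\ref{lem:tail}, this
tends to zero uniformly in $r\in[p,q]$, and $\bE_r[T\wedge M]/n\to\mu_r(x)$.
Integrate over $r$.
\end{proof}

The two estimates we need are proved in Section~\ref{sec:influence}.

\begin{prop}\label{prop:upper}
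For $r\le r_*$ we have $I_r(y)\le C\,\bE_rT+o(\|y\|)$ as $\|y\|\to\infty$. The
error term is uniform for $r$ in compact subsets of $(0,r_*]$.
\end{prop}

\begin{prop}\label{prop:lower}
For $r\le r_*$ and $x\in\Z^d\setminus\{0\}$, we have
$\liminf_{n\to\infty}I_r(nx)/n\ge cL_r\|x\|$.
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:limit}, monotonicity in $r$ and $\mu_r\ge\|\cdot\|$ give
\begin{equation}\label{eq:order}
 \mu_r(x)\asymp L_r\|x\|,\qquad0<r\le1.
\end{equation}
Direct differentiation gives $L_r/2\le-r\,dL_r/dr\le L_r$.

Let $p<q\le r_*$ and $x\in\Z^d\setminus\{0\}$. Insert the two propositions into
Lemma~\ref{lem:russo}. We use Fatou's lemma for the lower bound, and dominated
convergence with $\bE_rT\le\bE_pT$ for the upper bound. The result is
\[
 \mu_p(x)-\mu_q(x)\asymp\|x\|\int_p^qL_r\,\frac{dr}r\asymp\|x\|(L_p-L_q).
\]
This extends to $x\in\R^d$ by homogeneity and continuity. For $r_*\le p<q\le1$,
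the same estimate is \eqref{eq:CKN} with $r_0=r_*$. If $p<r_*<q$, add the
estimates on $[p,r_*]$ and $[r_*,q]$. This proves \eqref{eq:main}.

Finally, \eqref{eq:main} and \eqref{eq:order} show that $\log\mu_r(x)$ is locally
Lipschitz in $r$, with $-r\,\partial_r\log\mu_r(x)\asymp1$ almost everywhere.
Integration gives \eqref{eq:ratio}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:shape}]
We have $\cB_p\subset\cB_q$. Let $\mu_q(x)=1$, so that $\|x\|\asymp L_q^{-1}$ and
$\mu_p(x)-1\asymp(L_p-L_q)/L_q$. The point $x/\mu_p(x)\in\cB_p$ is at distance
\[
 \frac{|x|(\mu_p(x)-1)}{\mu_p(x)}\le C\frac{L_p-L_q}{L_pL_q}
\]
from $x$. Conversely, every $x'\in\cB_p$ satisfies
$CL_p|x-x'|\ge\mu_p(x-x')\ge\mu_p(x)-1$. These two facts give the first
assertion. The second restates Theorem~\ref{thm:limit}.
\end{proof}

\section{Bounds for the total influence}\label{sec:influence}
Throughout this section $r\le r_*$ and $\|y\|\ge h/r$. For a trajectory $S'$, let
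\[
 Y(S'):=\min_{j\ge0}\bigl(j+T(S'_j,y)\bigr).
\]
This is the time needed to reach $y$ from a walker that follows $S'$. We denote
by $\tS^x$, $x\in\Z^d$, additional independent simple random walks with
$\tS^x_0=x$. They do not take part in the frog model.

\subsection{Proof of Proposition~\ref{prop:upper}}
We estimate $\sum_z\bP(\Delta_z>u)$ for $u=sh$ with $s\ge s_0$. Three constants
depending only on $d$ are used. First $\eta\in(0,1)$ is chosen small in the proof
of Lemma~\ref{lem:crowded}. Then $\epsilon\in(0,1/4)$ is chosen small in the
proof of Lemma~\ref{lem:hop}. Finally $s_0$ is taken large. Set
\[
 \rho:=\sqrt{\eta u\log s}\ge\sqrt u,\qquad
 \Xi:=\lceil u^{d/2}s^{-1/2}\rceil,\qquad m:=\lfloor u/2\rfloor.
\]
The neighborhood of $z$ is called \emph{crowded} on the event
\[
 \cC_z:=\bigl\{f(x)\le f(z)+u/4\text{ for more than $\Xi$ sites }
 x\in B(z,\sqrt u)\bigr\}.
\]
For $z\ne0$, split $\{\Delta_z>u\}$ into events $\cA^1_z,\dots,\cA^6_z$,
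according to the first item of this list that holds:
\begin{enumerate}
\item $\bar z=y$;
\item $|R^z_{t_z}|\le1/(4r)$;
\item $t_z>\epsilon u$;
\item $|\bar z-z|>\rho$;
\item $\cC_z$ occurs when the frog at $z$ is deleted;
\item none of the above.
\end{enumerate}
Sums over $z$ exclude the origin.

\begin{lem}\label{lem:last}
We have $\sum_z\bE[\Delta_z;\bar z=y]=o(\|y\|)$, uniformly for $r$ in compact
subsets of $(0,r_*]$.
\end{lem}
\begin{lem}\label{lem:hop}
We have $\bP(\cA^2_z)\le\frac12\bP(\Delta_z>u)$ and
$\sum_z\bP(\cA^4_z)\le Cs^{-2}\cN$.
\end{lem}
\begin{lem}\label{lem:crowded}
We have $\sum_z\bP(\cA^5_z)\le Cs^{-2}\cN$.
\end{lem}
\begin{lem}\label{lem:sparse}
We have $\sum_z\bP(\cA^6_z)\le Cs^{-2}\cN$.
\end{lem}

\begin{proof}[\bf Proof of Proposition~\ref{prop:upper}]
For $u\ge s_0h$, the last three lemmata give
\[
 \sum_z\bP(\Delta_z>u)\le2\sum_z\bP(\Delta_z>u,\bar z=y)
 +2\sum_z\bP(t_z>\epsilon u)+C(h/u)^2\cN.
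\]
For smaller $u\ge0$, the left side is at most $\bE|\gamma|\le C\cN$. Integrate
over $u$, and use Lemma~\ref{lem:last} together with
$\sum_{z\in\gamma}t_z=T$. We get
\[
 I_r(y)\le Cs_0h\cN+o(\|y\|)+2\epsilon^{-1}\bE T+Ch\cN\le C\,\bE T+o(\|y\|).
 \qedhere
\]
\end{proof}

It remains to prove the four lemmata.

\begin{proof}[\bf Proof of Lemma~\ref{lem:last}]
Let $n=\|y\|$, and take $C_0$ from Lemma~\ref{lem:tail}. Let $\mathcal G$ be the
event that $T\le C_0n$ and that, for all sites $a,w,z$ of $\ell^1$-norm at most
$C_0n$ with $\omega(a)=1$ and $z\ne a$,
\[
 T^{(z)}(a,w)\le C_0(\|a-w\|\vee\sqrt n),\qquad
 \tau(a,w)>C_0\|a-w\|\ \text{ if }\|a-w\|\ge\sqrt n.
\]
By Lemma~\ref{lem:tail} and \eqref{eq:max}, $\bP(\mathcal G^c)$ decays faster
than any power of $n$. Consecutive sites $a,w$ of the optimal chain satisfy
$\tau(a,w)=T(a,w)$. On $\mathcal G$ they are therefore at $\ell^1$-distance less
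than $\sqrt n$. If $\bar z=y$ and $a$ precedes $z$, it follows that
$\Delta_z\le T^{(z)}(a,y)\le2C_0\sqrt n$. Only one $z$ has $\bar z=y$. The
contribution of $\mathcal G^c$ is at most
\[
 \bP(\mathcal G^c)^{1/2}\sum_z\bE\bigl[(T^{(z)})^2;T^{(z)}\ge\|z\|\bigr]^{1/2},
\]
and the sum grows at most polynomially in $n$ by Lemma~\ref{lem:tail}.
\end{proof}

We next record some comparisons with the additional walks. Define
\[
 \beta_z(v):=\bP\bigl(f(z)+Y(\tS^z)<T-v\bigr),\qquad
 \cE_{z,x}:=\{f(z)+Y(\tS^x)<T-u\}.
\]
For $v\ge0$,
\begin{equation}\label{eq:beta}
 r\beta_z(v)\le\bP(\Delta_z>v),\qquad\text{and so}\qquad
 r\sum_z\beta_z(0)\le\bE|\gamma|\le C\cN.
\end{equation}
Indeed, on the event defining $\beta_z(v)$, a route attaining $Y(\tS^z)$ cannot
use the frog at $z$, because $f(z)+T(z,y)\ge T$. Hence
$f(z)+Y^{(z)}(\tS^z)<T^{(z)}-v$. This inequality does not involve $\omega(z)$ or
$S^z$. If it holds with $S^z$ in place of $\tS^z$, and $\omega(z)=1$, then
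$\Delta_z>v$.

The Markov property of $\tS^z$ at times $m$ and $m+1\le u$ gives
\begin{equation}\label{eq:smear}
 \sum_x\bar\hk_m(x-z)\bP(\cE_{z,x})\le2\beta_z(0).
\end{equation}

Now let $z,b\notin\{0,y\}$ be distinct, and let a superscript $\circ$ indicate
that the frogs at both $z$ and $b$ are deleted. On $\{\Delta_z>u,\bar z=b\}$,
both sites are occupied, $f^\circ(z)=f(z)$, and
\[
 f^\circ(z)+\tau(z,b)+Y^\circ(S^b)\le T<T^\circ-u.
\]
The configuration after deletion is independent of
$(\omega(z),\omega(b),S^z,S^b)$. Its law has density at most $(1-r)^{-2}\le2$
with respect to $\bP$. Let $\widetilde\tau(z,b)$ be the hitting time of $b$ by
$\tS^z$. For any set $\mathcal H$ of trajectories and any event $\mathcal U$ of
the frog model, we conclude that
\begin{align}
 &\bP(\Delta_z>u,\ \bar z=b,\ S^z\in\mathcal H,\ \mathcal U^\circ)\notag\\
 &\qquad\le2r^2\bP\bigl(\tS^z\in\mathcal H,\
 f(z)+\widetilde\tau(z,b)+Y(\tS^b)<T-u,\ \mathcal U\bigr)\label{eq:del1}\\
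 &\qquad\le2r^2\bP(\tS^z\in\mathcal H)\,\bP(\cE_{z,b}\cap\mathcal U).
 \label{eq:del2}
\end{align}

\begin{proof}[\bf Proof of Lemma~\ref{lem:hop}]
Let $\sigma_i$ be the time at which $\tS^z$ visits its $i$-th distinct site. Apply
\eqref{eq:del1} to the trajectories whose $i$-th distinct site is $b$, and sum
over $b$ and $i\le1/(4r)$. Following $\tS^z$ until time $\sigma_i$ and then
$\tS^b$, with $b=\tS^z_{\sigma_i}$, produces a simple random walk. Also,
$Y(\tS^z)\le\sigma_i+Y(\tS^z_{\sigma_i+\cdot})$. Therefore \eqref{eq:beta} gives
\[
 \bP(\cA^2_z)\le2r^2\cdot\frac1{4r}\,\beta_z(u)\le\frac12\bP(\Delta_z>u).
\]

For the second assertion, let $|x|>\rho$. If $\|x\|>\epsilon u$, then
$\hp_{\epsilon u}(x)=0$. Otherwise \eqref{eq:gauss}, \eqref{eq:hit} and
\eqref{eq:scale} yield
\[
 \frac{r\hp_{\epsilon u}(x)}{\bar\hk_m(x)}
 \le C\epsilon^{1-d/2}s\exp\Bigl\{-\Bigl(\frac c\epsilon-C\Bigr)
 \frac{|x|^2}u\Bigr\},
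\]
with $c,C$ independent of $\epsilon$. Choose $\epsilon$ so that
$\eta(c/\epsilon-C)\ge3$. The ratio is then at most a constant times $s^{-2}$. By
\eqref{eq:del2} and \eqref{eq:smear},
\[
 \bP(\cA^4_z)\le2r^2\sum_{|b-z|>\rho}\hp_{\epsilon u}(b-z)\bP(\cE_{z,b})
 \le Cs^{-2}r\beta_z(0).
\]
Sum over $z$ using \eqref{eq:beta}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:crowded}]
For $b\notin\{0,y\}$, let $B_b:=B(b,2\rho)\setminus\{0,b\}$. Let $\sigma$ be the
first time at which at least $\Xi$ sites of $B_b$ have been visited, and put
\[
 \cS_b:=\{\omega(b)=1,\ \sigma+u/2+T(b,y)<T\}.
\]
Suppose that $\cA^5_z$ occurs with $\bar z=b$. Then
$f(z)+T^{(z)}(b,y)<T^{(z)}-u$, and in particular $f^{(z)}(b)>f(z)+u$. Condition
(5) now gives $\sigma^{(z)}\le f(z)+u/4$. So $\cS_b$ occurs when the frog at $z$
is deleted. Since also $\tau(z,b)\le u$, independence gives
\begin{equation}\label{eq:toSb}
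 \sum_z\bP(\cA^5_z)\le\sum_b\sum_z\frac r{1-r}\hp_u(b-z)\bP(\cS_b)
 \le Cs\sum_b\bP(\cS_b).
\end{equation}

Fix $b$, and call $x\in B_b$ \emph{special} if $\tau(x,b)\le u/4$. By
\eqref{eq:hit} and \eqref{eq:scale}, this has probability
\[
 \pi_x=r\hp_{u/4}(b-x)\ge cu^{-d/2}s^{1-C\eta}/\log s.
\]
We fix $\eta$ so small that $\Xi\pi_x\ge s^{1/4}$ for all large $s$.

Sample the state $(\omega(x),S^x)$ of each $x\in B_b$ from three independent
pieces: a state conditioned to be special, a \emph{default} state conditioned not
to be special, and a coin that selects the former with probability $\pi_x$. The
default process uses the default state at every site of $B_b$. Let $U$ consist of
the first $\Xi$ sites of $B_b$ that it visits, with ties broken by a fixed order,
and let $\sigma'$ be its value of $\sigma$. Both are independent of the coins.
The actual and default processes have the same visited sets up to and including
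the first visit to a special site. Consequently:
\begin{enumerate}
\item[(a)] if $U$ contains no special site, then $\sigma=\sigma'$ and all of $U$
is visited by this time;
\item[(b)] if $U$ contains a special site, then
$f(b)\le(\sigma\wedge\sigma')+u/4$.
\end{enumerate}
On $\cS_b$ we have $f(b)>\sigma+u/2$, so we are in case (a).

Let a superscript $0$ refer to the configuration in which all sites of $U$ are
set to their default states. Suppose that $\cS_b^0$ occurs and that $U$ contains
a special site. An optimal chain for $T^0(b,y)$ uses no frog of $U$, since
otherwise (a) would give $T^0\le\sigma'+T^0(b,y)$. Together with (b), this gives
\[
 T\le f(b)+T(b,y)\le\sigma'+u/4+T^0(b,y)<T^0.
\]
Hence $\gamma$ contains a special site, and $b$ belongs to
$\mathcal R:=\bigcup_{x\in\gamma}R^x_u$.

Condition on everything except the coins in $U$. This determines whether
$\cS_b^0$ occurs, and case (a) has conditional probability at most
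$e^{-s^{1/4}}\le1/2$. Therefore
\[
 \bP(\cS_b)\le e^{-s^{1/4}}\bP(\cS_b^0)
 \le2e^{-s^{1/4}}\bP(\omega(b)=1,\ b\in\mathcal R).
\]
If $b\notin\gamma$, deleting its frog changes neither $\gamma$ nor $\mathcal R$.
Thus Lemma~\ref{lem:count} yields
\[
 \sum_b\bP(\omega(b)=1,\ b\in\mathcal R)
 \le\bE|\gamma|+\frac r{1-r}\bE|\mathcal R|\le Cs\cN.
\]
With \eqref{eq:toSb}, we obtain the bound $Cs^2e^{-s^{1/4}}\cN$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sparse}]
Let $X$ be an independent uniform point of $B(z,\rho)$. Write $\tS:=\tS^X$ and
$\cE_z:=\cE_{z,X}$. On $\cA^6_z$, the event $\cC_z$ fails after deleting the frog
at $z$. It still fails after also deleting the frog at $\bar z$, since this
leaves $f(z)$ unchanged. Hence \eqref{eq:del2} and Lemma~\ref{lem:kernel} give
\begin{equation}\label{eq:toEz}
 \bP(\cA^6_z)\le Crsh^{-d/2}|B(z,\rho)|\,\bP(\cE_z\setminus\cC_z)
 \le Cs^{d+1}r\,\bP(\cE_z\setminus\cC_z).
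\end{equation}
By \eqref{eq:gauss}, there is $\Gamma=s^C$ such that
\begin{equation}\label{eq:harnack}
 \bar\hk_m(x-w)\ge\frac2{\Gamma|B(z,\rho)|},\qquad
 x\in B(z,\rho),\ w\in B(z,\sqrt u).
\end{equation}

\smallskip\noindent\emph{Step 1: removing the frog that discovers $z$.}
Put $t:=f(z)$ and $t^*:=t+u/4$. Let $a\ne z$ be the first frog, in a fixed order,
that arrives at $z$ at time $t$. The \emph{reduced process} is obtained by
removing $a$ just after this arrival. Let $\widehat T$ be its passage time to
$y$, and set $\cP_z:=\{T<\widehat T\}$. On $\cP_z$, the optimal chain uses $a$
beyond its visit to $z$, so $z\in\bigcup_{x\in\gamma}R^x_{t_x}$. Moreover,
$\bP(\cE_z)\le\Gamma\beta_z(0)$ by \eqref{eq:smear} and \eqref{eq:harnack}. Thus
Lemma~\ref{lem:count} and \eqref{eq:beta} give
\begin{equation}\label{eq:budget}
 r\sum_z\bP(\cE_z\cup\cP_z)\le C\Gamma\cN.
\end{equation}

Reveal the reduced process up to time $t^*$, and let $V$ be its visited set. By
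the Markov property, the following are conditionally independent and have their
original laws: the increments of $a$ after time $t$, the future increments of the
other active frogs, and the states of the sites outside $V$.

For $D\supset V$, let $T_D$ be the passage time to $y$ in the reduced process
when the frogs in $D\setminus V$ are deleted. Let $Y_D$ be $Y$ computed with all
frogs in $D$ deleted, and put
\[
 \cE_D:=\{t+Y_D(\tS)<T_D-u\}.
\]
Clearly $T\le\widehat T\le T_D$ and $Y\le Y_D$. Whenever $f\le t^*$ on $D$, we
claim that
\begin{equation}\label{eq:sandwich}
 \{T<T_D\}\subset\cP_z,\qquad Y(\tS)=Y_D(\tS)\text{ on }\cE_z,\qquad
 \cE_z\subset\cE_D\subset\cE_z\cup\cP_z.
\end{equation}
The first claim is immediate if $\widehat T=T_D$. Otherwise an optimal chain of
the reduced process uses a frog $w\in D\setminus V$. This frog is woken after
$t^*$ in the reduced process and by $t^*$ in the actual one, so $T<\widehat T$.
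For the second claim, if a route attaining $Y(\tS)$ used a frog $w\in D$, then
$T\le f(w)+T(w,y)\le t^*+Y(\tS)$, which is impossible on $\cE_z$. The third claim
follows from the first two.

\smallskip\noindent\emph{Step 2: a binary tree of competitors.}
Put
\[
 \Lambda:=s^{1/(32d)},\quad m_1:=\lfloor u\Lambda^{-8}\rfloor,\quad
 m_2:=\lfloor u\Lambda^{-16}\rfloor,\quad J:=\lfloor\Lambda\rfloor,\quad M:=2^J.
\]
We try to build a binary tree of depth $J$. Its root is the continuation of $a$
from $z$, and its other vertices are frogs. Start with $D=V$, and treat the
vertices of generations $0,\dots,J-1$ one at a time. Before treating a vertex,
stop if $|D\cap B(z,\sqrt u)|>\Xi$. Otherwise perform two operations.
\begin{enumerate}
\item[(i)] Reveal $m_1$ steps of its walk. This fails if the walk moves farther
than $\sqrt u\,\Lambda^{-2}$ from its start, or visits fewer than $\Lambda^4/r$
sites outside $D$.
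\item[(ii)] Add these new sites to $D$, and then reveal which of them are
occupied. This fails if fewer than two are. Otherwise choose two of the new frogs
as children, by a fixed rule.
\end{enumerate}
The construction also stops at the first failure. Since $Jm_1\le u/4$, we always
have $f\le t^*$ on $D$. So \eqref{eq:sandwich} applies throughout, and stopping
because $D$ is too large implies $\cC_z$. All vertices and all successful paths
lie in $B(z,\sqrt u/2)$.

Given the past, each operation fails with probability at most
$\delta:=Ce^{-c\Lambda^4}$. For (ii) this is a binomial estimate, and for the
displacement in (i) it is \eqref{eq:max}. For the range in (i), consider a block
of $m_2$ steps starting at some $x\in B(z,\sqrt u/2)$. We have
$|B(x,\sqrt{m_2})|\ge cu^{d/2}s^{-1/4}\ge2\Xi$, so at least half of this ball
lies outside $D$. By \eqref{eq:hit}, \eqref{eq:range} and the Paley--Zygmund
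inequality, with probability at least $c$ the block visits at least
$cm_2/\phi(m_2)$ sites outside $D$. By \eqref{eq:scale}, this number exceeds
$\Lambda^4/r$. There are at least $\Lambda^8/2$ successive blocks, and the claim
follows from the Markov property.

Each operation reveals only variables attached to $D\setminus V$ or to the
continuation of $a$, where in (ii) we use the enlarged set $D$. These variables
enter neither $T_D$ nor $Y_D$. Given the past, failure of the operation is
therefore independent of $\cE_D$. There are at most $2M$ operations, so
\eqref{eq:sandwich} gives
\begin{equation}\label{eq:fail}
 \bP(\cE_z,\ \text{some operation fails})\le2M\delta\,\bP(\cE_z\cup\cP_z).
\end{equation}

\smallskip\noindent\emph{Step 3: comparison with the leaves.}
Suppose that the tree is completed, with leaves $w_1,\dots,w_M$ and final set
$D$. Condition on everything except $\tS$ and the trajectories of the leaves, and
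write $\bP'$, $\bE'$ for the conditional law and expectation. Then $T_D$ and the
function $Y_D$ are fixed, and
\[
 Z:=Y_D(\tS),\qquad Z_i:=Y_D(S^{w_i})\quad(1\le i\le M)
\]
are independent. Also $T\le t^*+Z_i$ for every $i$. Let $F(v):=\bP'(Z\le v)$. The
Markov property at times $m$ and $m+1$, with \eqref{eq:harnack}, gives
\begin{equation}\label{eq:dom}
 \bP'(Z_i\le v+m+1)\ge F(v)/\Gamma.
\end{equation}

Put $v_0:=T_D-t-u$, which may be infinite, and $F_0:=\bP'(Z<v_0)$. On $\cE_z$ we
have $Z<v_0$, and $Z_i>Z+3u/4\ge Z+m+1$ for all $i$. Represent $Z$ as the
$F$-quantile of a uniform variable, so that $F(Z)$ is at least that variable.
Then \eqref{eq:dom} yields
\[
 \bP'(\cE_z)\le\bE'\bigl[e^{-MF(Z)/\Gamma};Z<v_0\bigr]
 \le\int_0^{F_0}e^{-Mx/\Gamma}dx=\frac\Gamma M\bigl(1-e^{-MF_0/\Gamma}\bigr).
\]
On the other hand, by \eqref{eq:dom}, some $Z_i$ is smaller than $v_0+m+1$ with
probability at least $1-e^{-MF_0/\Gamma}$. In that case $T\le t^*+Z_i<T_D$, so
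$\cP_z$ occurs. Hence $\bP'(\cE_z)\le(\Gamma/M)\bP'(\cP_z)$.

Combining this with \eqref{eq:fail}, we have
\[
 \bP(\cE_z\setminus\cC_z)\le(\Gamma/M+2M\delta)\,\bP(\cE_z\cup\cP_z).
\]
The prefactor decays faster than any power of $s$. The lemma now follows from
\eqref{eq:toEz} and \eqref{eq:budget}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
The constants $\epsilon$ and $m$ are chosen afresh here. Let $\epsilon>0$ be a
small constant and $m\in[\epsilon h,2\epsilon h]$ an even integer. Call
$z\in\gamma$ \emph{regular} if $t_z>2m$ and $|S^z_{2m}-z|\le\sqrt h$. We show
that there are many regular frogs, and that each can be sped up at bounded cost.

\begin{proof}[\bf Proof of Proposition~\ref{prop:lower}]
Let $y=nx$, $\xi:=x/|x|$ and $\theta:=1/(6\sqrt d)$. We apply
Lemma~\ref{lem:chain} to
\[
 W(S,w):=\frac{\theta\,\xi\cdot w}{\sqrt h}-\frac{3\theta^2H_w}h
 -A\,\mathbf 1\{H_w>2m,\ |S_{2m}|\le\sqrt h\}.
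\]
Doob's inequality gives
$\|\max_{j\le k}e^{\theta\xi\cdot S_j/\sqrt h}\|_{L^4}\le\frac43e^{2\theta^2k/h}$.
Cutting time into blocks of length $h$ and using \eqref{eq:range}, we obtain
\[
 \Bigl\|r\sum_we^{\theta\xi\cdot w/\sqrt h-3\theta^2H_w/h}\Bigr\|_{L^2}
 \le C\sum_{i\ge0}e^{2\theta^2(i+1)-3\theta^2i}\le C.
\]
The sites with $H_w\le2m$ contribute at most $Crm/\phi(m)\le C\epsilon$ to
$\psi$, provided $h\ge\epsilon^{-2}$. By Cauchy--Schwarz and \eqref{eq:max},
\[
 \psi\le C\epsilon+Ce^{-c/\epsilon}+Ce^{-A}\le1/2
\]
for suitable $\epsilon$ and $A$ depending only on $d$. If $N$ is the number of
regular frogs, Lemma~\ref{lem:chain} gives
\[
 A\,\bE N\ge\theta n|x|/\sqrt h-3\theta^2\bE T/h-\log(2/r).
\]
Theorem~\ref{thm:limit} shows that $\mu_r(x)\le\sqrt{dh}\,|x|$ for $r\le r_*$.
Therefore
\begin{equation}\label{eq:regular}
 \liminf_{n\to\infty}\bE N/n\ge c|x|/\sqrt h.
\end{equation}

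For $z\ne0$, define
$g_z(w):=\bP(f(z)+2m+Y^{(z)}(\tS^{z+w})\le T^{(z)})$. If $z$ is regular, then
$f(z)+2m+Y^{(z)}(S^z_{2m+\cdot})\le T\le T^{(z)}$. If instead $\omega(z)=1$ and
$f(z)+2m+Y^{(z)}(S^z_{m+\cdot})\le T^{(z)}$, then $\Delta_z\ge m$. Hence
\[
 \bP(z\text{ is regular})\le r\sum_{|w|\le\sqrt h}\hk_{2m}(w)g_z(w),\qquad
 \bP(\Delta_z\ge m)\ge r\sum_w\hk_m(w)g_z(w).
\]
Since $m$ is even, \eqref{eq:gauss} gives $\hk_m(w)\ge c\,\hk_{2m}(w)$ for
$|w|\le\sqrt h$. It follows that $I_r(y)\ge cm(\bE N-1)$, and
\eqref{eq:regular} completes the proof.
\end{proof}

\section{The low-density limit}\label{sec:limit}
We prove the two halves of Theorem~\ref{thm:limit} separately. Note that
$\sqrt h\sim L_r$ as $r\searrow0$.

\subsection{Lower bound for the time constant}
Fix $\lambda>2$ and put $\theta:=\sqrt{2d}$. For a unit vector $\xi$, take
$W(S,w):=\theta\xi\cdot w/\sqrt h-\lambda H_w/h$. All estimates below are uniform
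in $\xi$. Time reversal gives
\[
 \psi=r\sum_{j\ge1}e^{-\lambda j/h}b_j,\qquad
 b_j:=E\bigl[e^{\theta\xi\cdot S_j/\sqrt h};S_1,\dots,S_j\ne0\bigr].
\]
We have $\varphi:=Ee^{\theta\xi\cdot S_1/\sqrt h}=e^{(1+o(1))/h}$. Let
$j_0:=\lfloor h/\log^4h\rfloor$. The terms with $j<j_0$ contribute at most
$Crj_0=o(1)$. For $j\ge j_0$, the Markov property gives $b_j\le\varphi^jb_{j_0}$.
Splitting according to whether $|S_{j_0}|\le\sqrt h/\log h$, we obtain from
\eqref{eq:max} and Cauchy--Schwarz
\[
 b_{j_0}\le e^{\theta/\log h}P(S_1,\dots,S_{j_0}\ne0)+Ce^{-c\log^2h}
 =\frac{1+o(1)}{rh}.
\]
The last step uses the asymptotics of \cite{DE} and the definition of $L_r$.

Thus $\psi\le(\lambda-1)^{-1}+o(1)<1$ for small $r$. Apply Lemma~\ref{lem:chain}
with $y=nx$ and $\xi=x/|x|$, divide by $n$, and let $n\to\infty$. We get
\[
 \mu_r(x)\ge\frac{\sqrt{2d}}\lambda\sqrt h\,|x|
\]
for all $x\in\Z^d$, and hence for all $x\in\R^d$. Since $\lambda>2$ is arbitrary,
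this is the lower bound in Theorem~\ref{thm:limit}.

\subsection{Upper bound for the time constant}
Consider branching Brownian motion in $\R^d$, started from one particle at $0$,
in which particles have covariance $\mathrm{Id}/d$ per unit time and give birth
at rate one. Put $v_*:=\sqrt{2/d}$. For every unit vector $\xi$, the largest
$\xi$-coordinate of a particle at time $t$ is $(v_*+o(1))t$ in probability
\cite{Bra}. This implies that, for $|v|\le v_*$ and $\eta>0$,
\begin{equation}\label{eq:BBM}
 P(\text{some particle is at distance less than $\eta K$ from $Kv$ at time $K$})
 \to1
\end{equation}
as $K\to\infty$. Indeed, using finitely many directions at a time shows that all
particles lie within distance $(v_*+o(1))t$ of the origin at time $t$. So for
$v\ne0$, the leader in direction $v$ at time $K|v|/v_*$ is within $o(K)$ of $Kv$.
It moves by $o(K)$ in the remaining time. For $v=0$, use the initial particle.

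We transfer \eqref{eq:BBM} to frogs by an exploration with integer parameters
$K$ and $Q$. A \emph{runner} is a frog whose trajectory has been revealed up to
some step and no further. Its position is the last revealed point. Suppose that
we have a runner at $x_0$ and a set $D$ of inspected sites, and that the states
of all other sites are unrevealed.

The exploration uses a clock running from $0$ to $Kh$. Reveal the next $Kh$ steps
of the runner. Inspect the sites of this path that lie outside $D$, and add them
to $D$. Each frog found at clock time $t$ joins a queue, and is later treated in
the same way for $Kh-t$ steps. Abort, without inspecting further sites, if a
revealed path leaves $B(x_0,Q\sqrt h)$, if it has more than $2K/r$ distinct
sites, or if more than $Q$ frogs are involved. In every case at most $2KQ/r$
sites are inspected, all in $B(x_0,Q\sqrt h)$. If there is no abort, each frog
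involved ends as a runner at clock time $Kh$.

\begin{lem}\label{lem:block}
Given $\eta,\delta>0$, there are $K,Q$ with the following property. For every
$M<\infty$ and all sufficiently small $r$, if
$|D\cap B(x_0,Q\sqrt h)|\le M/r$, then with probability at least $1-\delta$ the
exploration is not aborted and, for every $|v|\le v_*$, produces a runner within
distance $\eta K\sqrt h$ of $x_0+K\sqrt h\,v$.
\end{lem}
\begin{proof}
Take a finite $\eta/2$-net of $\{|v|\le v_*\}$. By \eqref{eq:BBM}, we can choose
$K$ and then $Q$ so that the following has probability greater than $1-\delta/2$
for branching Brownian motion. There are fewer than $Q$ particles at time $K$,
all paths stay in the open ball of radius $Q$, and for each $v$ in the net some
particle is at distance less than $\eta K/2$ from $Kv$ at time $K$.

We compare the exploration with this process. Only inspected sites inside
$B(x_0,Q\sqrt h)$ matter, and there are never more than $M'/r$ of them, where
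$M':=M+2KQ$. For any $D'\subset\Z^d$ with $|D'|\le M'/r$ and any
$\epsilon\in(0,1)$, we have
\[
 rE|R_{Kh}\cap D'|\le rE|R_{\epsilon h}|
 +\frac{M'}{G_h(0)}\max_x\sum_{\epsilon h\le j\le(K+1)h}\hk_j(x).
\]
For small $r$, the first term is at most $C\epsilon$. The second is
$O(h^{1-d/2}/\phi(h))$ for fixed $\epsilon,K,M'$, and so tends to zero. Hence
$r|R_{Kh}\cap D'|\to0$ in probability, uniformly in $D'$. Donsker's theorem and
\eqref{eq:LLN} now show that
\[
 \bigl(S_{th}/\sqrt h,\ r|R_{th}\setminus D'|\bigr)_{t\le K}
 \Longrightarrow(\mathsf B_t,t)_{t\le K},
\]
uniformly in $D'$, where $\mathsf B$ is Brownian motion with covariance
$\mathrm{Id}/d$. The second coordinate converges uniformly in $t$ because it is
monotone.

Given a path, its new sites are occupied independently with probability $r$. So
the rescaled times at which frogs are found converge, jointly with the path, to
an independent Poisson process of rate one. This holds conditionally on the past
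for each of the at most $Q$ paths. By induction on their number, the rescaled
paths and birth times converge to those of branching Brownian motion, as long as
the limit stays strictly within the bounds given by $Q$. The restriction on the
range is violated with probability $o(1)$. The event in the first paragraph is
open, so the lemma follows from the portmanteau theorem.
\end{proof}

\begin{proof}[\bf Completion of the proof of Theorem~\ref{thm:limit}]
Fix $0<\eta<v_*/8$, a vector $v$ with $|v|=v_*-4\eta$, and a unit vector
$w\perp v$. Choose $\delta>0$ so that independent oriented site percolation with
density $1-\delta$ on
\[
 \{(i,j)\in\Z^2:|j|\le i,\ i+j\text{ even}\},
\]
with edges $(i,j)\to(i+1,j\pm1)$, survives with positive probability \cite{Dur}.
Take $K,Q$ from Lemma~\ref{lem:block}. Let $A_{i,j}$ be the ball of radius
$\eta K\sqrt h$ centered at $K\sqrt h(iv+2\eta jw)$. The balls of each level $i$
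are disjoint.

Assign the frog at the origin to $(0,0)$, and start with $D=\{0\}$. Process the
vertices level by level, keeping all inspected sites in $D$. If $(i,j)$ has been
assigned a runner, explore from that runner. Call the exploration successful if
it is not aborted and produces runners in both $A_{i+1,j-1}$ and $A_{i+1,j+1}$.
In that case assign one such runner to each of these two vertices that does not
yet have one. Runners assigned within one level are distinct frogs, and the
position $x$ of a runner at level $i$ satisfies $T(0,x)\le iKh$.

The centers of the balls lie on a two-dimensional lattice with spacing of order
$\sqrt h$. Therefore the number of earlier explorations that can have inspected
sites within distance $Q\sqrt h$ of a given runner is bounded independently of
$r$. So Lemma~\ref{lem:block} applies with a fixed $M$. The required velocities
have norm at most $|v|+3\eta<v_*$. Thus, for small $r$, each exploration succeeds
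with conditional probability at least $1-\delta$ given the past.

The set of vertices that receive a runner consequently dominates the oriented
percolation cluster of the origin. With positive probability, every level $i$ has
a runner, at some position $x_i$. By the shape theorem, every limit point of
$x_i/(iKh)$ lies in $\cB_r$. Hence the deterministic set $\sqrt h\,\cB_r$
contains a point within distance $2\eta$ of $v$.

Apply this to each $v$ in a finite $\eta$-net of the sphere of radius
$v_*-4\eta$. For small $r$, the support function of $\sqrt h\,\cB_r$ is then at
least $v_*-7\eta$ in every unit direction. By convexity, this set contains the
centered ball of radius $v_*-7\eta$. In other words,
\[
 \mu_r(x)\le\frac{\sqrt h\,|x|}{v_*-7\eta},\qquad x\in\R^d.
\]
Since $\eta$ is arbitrary and $1/v_*=\sqrt{d/2}$, the proof is complete.
\end{proof}

\end{document}
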